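\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\op}{o_{\PP}}
\newcommand{\Op}{O_{\PP}}
\newcommand{\sfc}{\mathsf{c}}
\newcommand{\musc}{\mu_{\mathrm{sc}}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\vh}{\widehat{v}}
\DeclareMathOperator{\GOE}{GOE}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\VAL}{VAL}
\DeclareMathOperator{\Bet}{Beta}
\DeclareMathOperator{\Poi}{Poi}
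\DeclareMathOperator{\vMF}{vMF}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Lanczos Is Optimal Among Adaptive Matrix--Vector Algorithms\\ for Spiked GOE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how many adaptively chosen matrix--vector products are needed to approximate the top eigenvector of a spiked GOE $Y=\lambda vv^\top+X$. Zhang recently found the sharp threshold $\log(n)/(2\log\lambda)$ for estimators $q(Y)b$, where $q$ is a fixed polynomial, $b$ is Gaussian and $\lambda>1$ is constant. We remove the restrictions on the algorithm and on $\lambda$. Our main theorem is exact: for every dimension, spike strength and number of queries, the mass of $v$ captured by the span of the queries of any algorithm is stochastically dominated by the mass captured by the Lanczos method. Let $\theta=1-\lambda^{-2}$. Whenever $n\theta^3\to\infty$, we deduce that the best expected squared overlap with the top eigenvector after $d$ queries is $\E[\kappa Z/(1+\kappa Z)]+o(1)$, where $\kappa=\lambda^{2d}/(n\theta^3)$ and $Z\sim\chi^2_1$. For constant $\lambda>1$ this doubles the query lower bound of Simchowitz, El Alaoui and Recht, and we also find the best Rayleigh quotient for every $d$. In the remaining range $\lambda\le1+O(n^{-1/3})$, which includes GOE, we show that the threshold has order exactly $n^{1/3}$. The main proof compares an arbitrary algorithm with the breadth-first exploration of a Dirichlet process.
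\end{abstract}

\tableofcontents

\section{Introduction}

Suppose that a random symmetric matrix $Y\in\R^{n\times n}$ can be accessed only through products $u\mapsto Yu$. An algorithm makes $d$ such queries, each an arbitrary function of the earlier answers, and then tries to output the top eigenvector. This model contains the power method, the Lanczos method, block and restarted Krylov methods, and message passing with arbitrary nonlinearities.

We take $Y=\lambda vv^\top+X$, where $X$ is GOE and $v$ is uniform on the sphere. Zhang \cite{Zhang} studied outputs of the form $q(Y)b$, where $b$ is Gaussian and the polynomial $q$ is chosen before any data are seen. For constant $\lambda>1$ and $d=O(\log n)$, the first main theorem of \cite{Zhang} gives the best overlap in this class and locates a sharp transition at degree $\log(n)/(2\log\lambda)$. We treat all algorithms and all $\lambda=\lambda_n\ge0$. Our contributions are as follows.
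\begin{itemize}
\item For all $n$ and $\lambda$, and any number of queries, no algorithm captures more of the spike in the span of its queries than the Lanczos method does. The comparison holds in the stochastic order and has no error term (Theorem~\ref{thm:exact}).
\item If $n^{1/3}(\lambda-1)\to\infty$, we determine the optimal overlap with the top eigenvector up to $o(1)$, for every $d$ (Theorem~\ref{thm:vec}). The transition occurs at
\begin{equation}\label{eq:dstar}
d_\star=\frac{\log\bigl(n(1-\lambda^{-2})^3\bigr)}{2\log\lambda}.
\end{equation}
For constant $\lambda>1$ we also determine the optimal Rayleigh quotient, including inside the transition window (Theorem~\ref{thm:val}).
\item If $\lambda\le1+O(n^{-1/3})$, then $o(n^{1/3})$ queries give vanishing overlap, while any $d\gg n^{1/3}$ gives overlap tending to one (Theorem~\ref{thm:weak}).
\end{itemize}
The following paragraphs compare these statements with earlier work.

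\paragraph{Query lower bounds.}
The closest result for adaptive algorithms is due to Simchowitz, El Alaoui and Recht \cite{SER18}, following \cite{SER17}. In the same model with $\lambda>1$, they show that with probability $1-\delta$ the span of the first $k$ queries captures at most $C_{\lambda,\delta}\lambda^{4k}/n$ of the squared norm of $v$. For constant $\lambda$ this gives a lower bound of $(1-o(1))\log(n)/(4\log\lambda)$ queries, which is half of the true value. Other lower bounds use Wishart matrices \cite{BHSW}, or the reduction of Chewi et al.\ \cite{Chewi} from adaptive algorithms to block Krylov methods; see \cite{BN,DEM} for applications. That reduction simulates $d$ queries by $d$ starting vectors, at a cost of order $d^2$ products. Theorem~\ref{thm:exact} compares with one starting vector and the same number of products, though only for this ensemble.

\paragraph{Polynomials and message passing.}
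Besides the spiked case, \cite{Zhang} shows that the degree threshold for GOE is $n^{1/3+o(1)}$, and expresses the best overlap of a fixed polynomial at degree $\delta n^{1/3}$ through the Airy process. We take the optimal polynomial in Theorem~\ref{thm:vec}, and the function $\Phi$ below, from that paper. Optimality of Bayes approximate message passing among first order methods is known for a bounded number of iterations \cite{CMW,MW}. In our model the overlap is still $o(1)$ at such times. Randomly initialized message passing over a growing number of steps is analyzed in \cite{LFW}.

\paragraph{Probabilistic tools.}
The proof of Theorem~\ref{thm:exact} uses the conjugacy of the Dirichlet process \cite{Ferguson} and an intertwining in the spirit of Rogers and Pitman \cite{RP}. The comparison process resembles the breadth-first walks of \cite{AL}. The lower bound for GOE turns superconcentration of the top eigenvalue \cite{Chatterjee,LR} into a query bound. It is a Gaussian analogue of the decision tree inequality of O'Donnell and Servedio \cite{OS}.

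\section{Setup and preliminaries}

Eigenvalues of a symmetric matrix $A$ are $\lambda_1(A)\ge\dots\ge\lambda_n(A)$, with unit eigenvectors $v_i(A)$. We omit the argument when $A=Y$. The letters $C,c$ denote positive absolute constants unless a dependence is indicated. For vectors and matrices, $\op(1)$ refers to the Euclidean and operator norms.

\subsection{GOE and spiked GOE}

A matrix $X\sim\GOE(n)$ is symmetric, with independent entries $X_{ij}\sim\cN(0,(1+\delta_{ij})/n)$ for $i\le j$. Let
\[
Y=\lambda vv^\top+X,
\]
where $\lambda\ge0$ may depend on $n$ and $v$ is uniform on $\mathbb S^{n-1}$, independent of $X$. Write $J(z)=z+1/z$. For $\lambda>1$ put
\begin{equation}\label{eq:param}
\lambda_\star=J(\lambda),\qquad \theta=J'(\lambda)=1-\lambda^{-2},\qquad R=n\theta^3,\qquad \kappa=\frac{\lambda^{2d}}{R}.
\end{equation}
The condition $R\to\infty$ is equivalent to $n^{1/3}(\lambda-1)\to\infty$. We will often use
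\begin{equation}\label{eq:elem}
\theta/2\le1-1/\lambda,\qquad \theta\le2\log\lambda,\qquad \lambda_\star-2\ge\theta^2/4.
\end{equation}
With $Z\sim\chi_1^2$, define $\Phi(t)=\E[tZ/(1+tZ)]$. This function is increasing and $1$-Lipschitz, with $\Phi(0)=0$ and $\Phi(\infty)=1$.

\subsection{Query algorithms}

An algorithm knows $n$ and $\lambda$ and has a random seed $\omega$ independent of $(v,X)$. Its query $u_t$ is a measurable function of $\omega,Yu_1,\dots,Yu_{t-1}$. After $d$ queries it outputs a unit vector $\vh$. Define
\[
\OPT^{\ad}_{n,d}=\sup\E\ip{\vh}{v_1}^2,\qquad \VAL^{\ad}_{n,d}=\sup\E\ip{\vh}{Y\vh},
\]
with suprema over all such algorithms. Let $\OPT_{n,d}$ and $\VAL_{n,d}$ be the same suprema restricted to $\vh\propto q(Y)b$, where $q\ne0$ is a deterministic polynomial of degree at most $d$ and $b\sim\cN(0,I_n/n)$ is independent of $(v,X)$. By orthogonal invariance these are the quantities studied in \cite{Zhang}. Clearly $\OPT_{n,d}\le\OPT^{\ad}_{n,d}$ and $\VAL_{n,d}\le\VAL^{\ad}_{n,d}$.

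By Gram--Schmidt we may assume that the queries are orthonormal. Let $P_t$ be the projection onto $V_t=\operatorname{span}(u_1,\dots,u_t)$, let $P_t^\perp=I-P_t$, and set
\[
a_t=\ip{u_t}{v},\qquad s_t=\|P_tv\|^2=a_1^2+\dots+a_t^2.
\]
When bounding a $d$-query algorithm we give it one more query, so that $\vh\in V_{d+1}$. The \emph{Lanczos method} takes $u_1\propto b$ and $u_{t+1}\propto P_t^\perp Yu_t$, so that $V_t=\operatorname{span}(b,Yb,\dots,Y^{t-1}b)$.

The following fact is standard; see \cite{SER18}.

\begin{lemma}\label{lem:fresh}
Given $\omega,v,Yu_1,\dots,Yu_t$, the matrix $P_t^\perp XP_t^\perp$ has the law of $P_t^\perp X'P_t^\perp$ for an independent $X'\sim\GOE(n)$. In particular, given $\omega,v,Yu_1,\dots,Yu_{t-1}$, the variables
\[
\zeta_t=\ip{u_t}{Xu_t}\sim\cN(0,2/n),\qquad \gamma_t=P_t^\perp Xu_t\sim\cN(0,P_t^\perp/n)
\]
are independent.
\end{lemma}

\begin{proof}
Use induction on $t$. The conditioning determines $u_{t+1}$. In an orthonormal basis of $V_t^\perp$ beginning with $u_{t+1}$, the next query reveals only the first column of the unexplored block. This column is independent of the rest of the block.
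\end{proof}

\subsection{Chebyshev polynomials}

Let $p_k$ be the polynomial of degree $k$ defined by
\begin{equation}\label{eq:cheb}
p_k(J(z))=\sum_{j=0}^kz^{k-2j}.
\end{equation}
These polynomials are orthonormal for the semicircle law $\musc$ on $[-2,2]$. They satisfy $xp_k=p_{k+1}+p_{k-1}$, with $p_{-1}=0$. We write $K_d(x,y)=\sum_{k\le d}p_k(x)p_k(y)$ and $r_d=2\cos(\pi/(d+2))$.

\section{Main results}

\subsection{Exact optimality of the Lanczos method}

Let $\nu$ be a Dirichlet process on $(0,n]$ with parameter $\frac12\mathrm{Leb}$. This is a random atomic probability measure whose masses on a finite partition have the Dirichlet law with parameters half the lengths of the parts. Given $\nu$, attach to each atom $y$ an independent exponential clock $e_y$ of rate $\frac{n\lambda^2}{2}\nu(\{y\})$. Define
\begin{equation}\label{eq:sigma}
\sigma_0=0,\qquad \sigma_{t+1}=\nu\bigl(\{y:\ y\le t+1\ \text{ or }\ e_y\le\sigma_t\}\bigr).
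\end{equation}

\begin{theorem}[Exact optimality]\label{thm:exact}
Let $\lambda\ge0$ and $1\le T<n$. For every algorithm and every nondecreasing $f\colon[0,1]\to\R$,
\[
\E f\bigl(\|P_Tv\|^2\bigr)\le\E f(\sigma_T).
\]
Equality holds for the Lanczos method.
\end{theorem}

\paragraph{Proof overview.}
We help the algorithm by revealing $a_t$ after each query. The unexplored part of $v$ then has a von Mises--Fisher posterior. The Lanczos method always queries the direction of the parameter of this posterior, and it does so without using the help.

It is not obvious that this greedy choice is best, since another choice saves some information for later. To compare the two, we expand the posterior as a mixture indexed by an integer, which we regard as a number of pending particles. A query processes some of the particles. Each one contributes mass to $s_t$, and new mass creates new particles. The Lanczos method processes all pending particles, while any other query postpones some of them. The Dirichlet process realizes all these choices in one environment, where postponement visibly cannot help. The proof is in Section~\ref{sec:pf_exact}.

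\begin{remark}[Relation to random graphs]
The recursion \eqref{eq:sigma} can be read as breadth-first search in a random graph on the atoms, with edge rates proportional to products of masses and new roots added at each step. The mean branching number is $\frac{n\lambda^2}{2}\E\sum_y\nu(\{y\})^2=\lambda^2n/(n+2)$. Thus the BBP transition at $\lambda=1$ corresponds to the emergence of a giant component. We do not use this picture in the proofs.
\end{remark}

\subsection{Results for supercritical spikes}

The next two theorems are proved in Section~\ref{sec:pf_super}.

\begin{theorem}[Eigenvector approximation]\label{thm:vec}
Let $\lambda=\lambda_n>1$ satisfy $n\theta^3\to\infty$, and let $d=d_n\ge0$ be arbitrary. Then
\[
\OPT^{\ad}_{n,d}=\Phi\Bigl(\frac{\lambda^{2d}}{n\theta^3}\Bigr)+o(1),
\]
and the same formula holds for $\OPT_{n,d}$. It is attained by $\vh\propto K_{d'}(\lambda_\star,Y)b$, where $d'=\min\{d,\lceil2\theta^{-1}\log(n\theta^3)\rceil\}$.
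\end{theorem}

\begin{remark}[The threshold]
We have $\kappa=\lambda^{2(d-d_\star)}$, with $d_\star$ as in \eqref{eq:dstar}. So the transition occurs at $d_\star$, in a window of width $1/\log\lambda$. For constant $\lambda>1$ the formula for $\OPT_{n,d}$ is that of \cite{Zhang}. In that case the new statement is that no algorithm gains even one query over it. For $\lambda=1+n^{-\alpha}$ with $0<\alpha<1/3$, we get $d_\star\sim\frac12(1-3\alpha)n^\alpha\log n$.
\end{remark}

For constant $\lambda>1$ and $s\in[0,1]$, define
\[
\Theta(s)=J\bigl(\max\{1,\ \lambda s+1/\lambda\}\bigr).
\]
This function is nondecreasing, with $\Theta(0)=2$ and $\Theta(\theta)=\lambda_\star$.

\begin{theorem}[Eigenvalue approximation]\label{thm:val}
Fix $\lambda>1$ and let $d=d_n\ge0$ be arbitrary. With $Z\sim\chi^2_1$,
\[
\VAL^{\ad}_{n,d}=r_d-2+\E\,\Theta\Bigl(\frac{\theta\kappa Z}{1+\kappa Z}\Bigr)+o(1).
\]
\end{theorem}

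\begin{remark}[The transition window]
The right side is $r_d+o(1)$ if $\kappa\to0$ and $\lambda_\star+o(1)$ if $\kappa\to\infty$. These are the values found for fixed polynomials in \cite{Zhang}, where the case $\kappa\asymp1$ is not treated. In that case our optimal algorithm chooses its polynomial after seeing the data.
\end{remark}

\subsection{Results for GOE and weak spikes}

\begin{theorem}[Critical and subcritical spikes]\label{thm:weak}
Let $\lambda=\lambda_n\ge0$ satisfy $\limsup n^{1/3}(\lambda-1)<\infty$.
\begin{enumerate}
\item If $d/n^{1/3}\to0$, then $\OPT^{\ad}_{n,d}\to0$. For $\lambda=0$ and all $n,d$, we have $\OPT^{\ad}_{n,d}\le C\sqrt{(d+1)/n^{1/3}}$.
\item If $d/n^{1/3}\to\infty$, then $\OPT_{n,d}\to1$, and hence $\OPT^{\ad}_{n,d}\to1$.
\end{enumerate}
\end{theorem}

Every sequence $\lambda_n\ge0$ has a subsequence covered by Theorem~\ref{thm:vec} or Theorem~\ref{thm:weak}.

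\paragraph{Proof overview.}
Adding $\varepsilon P_T$ to $Y$ shifts only $T$ Gaussian variables, so it barely changes the law of $Y$ when $\varepsilon\ll(nT)^{-1/2}$. If the queries had found $v_1$, this perturbation would raise $\lambda_1$ by order $\varepsilon$. Since $\lambda_1$ fluctuates on the scale $n^{-2/3}$, we need $T\gtrsim n^{1/3}$. The details are in Section~\ref{sec:pf_weak}.

\section{Discussion and future directions}

\paragraph{The window $d\asymp n^{1/3}$.}
Theorem~\ref{thm:exact} is exact for all $\lambda$, but it concerns the spike. When $\lambda\le1+O(n^{-1/3})$, the spike no longer determines the top eigenvector, and we have found only the order of the threshold. We have not proved that the Lanczos queries are optimal for $v_1$ when $d/n^{1/3}\to\delta\in(0,\infty)$, although we expect this. For GOE we also expect that the bound in Theorem~\ref{thm:weak} can be improved to $C(d+1)^3/n$.

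\paragraph{Non-Gaussian noise.}
Universality of the polynomial thresholds is conjectured in \cite{Zhang}, and we do not address it. The adaptive lower bounds cannot hold for all Wigner matrices. A matrix with Rademacher entries can be read off from one exact product with a vector whose coordinates grow rapidly. An extension would need smooth entries or noisy queries.

\section{Proofs for exact optimality}\label{sec:pf_exact}

Set $\sfc=n\lambda^2/2$. By convention $\Bet(\alpha,0)=1$, and a Dirichlet coordinate with parameter $0$ vanishes. Inside an expectation, $\Bet$ and $\Poi$ denote beta and Poisson variables that are independent of everything else given their parameters.

Let $E$ be a Euclidean space of dimension $m\ge1$, and let $h\in E$. We write $\vMF(E,\rho,h)$ for the law on the sphere of radius $\rho$ in $E$ with density proportional to $e^{\ip hx}$. The average of $e^{\ip hx}$ over this sphere is $\Omega_m(\rho^2\|h\|^2)$, where
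\[
\Omega_m(z)=\sum_{N\ge0}\frac{(z/4)^N}{N!\,(m/2)_N}
\]
and $(\cdot)_N$ is the rising factorial. Let $\pi_m(z)$ be the law on $\{0,1,2,\dots\}$ whose weights are proportional to the terms of this series. Its generating function is $y\mapsto\Omega_m(yz)/\Omega_m(z)$.

\begin{lemma}\label{lem:reveal}
Let $m\ge2$ and $x\sim\vMF(E,\rho,h)$. Let $u\in E$ be a unit vector, and write $a=\ip ux$ and $h=h_\parallel u+h_\perp$ with $h_\perp\perp u$. Given $a$, the vector $x-au$ has law $\vMF(u^\perp,\sqrt{\rho^2-a^2},h_\perp)$. Moreover, $a^2$ can be coupled with integers $k,l\ge0$ so that:
\begin{enumerate}
\item $k+l\sim\pi_m(\rho^2\|h\|^2)$;
\item given $(k,l)$, we have $a^2/\rho^2\sim\Bet(\frac12+k,\frac{m-1}2+l)$;
\item given $a^2$, we have $l\sim\pi_{m-1}((\rho^2-a^2)\|h_\perp\|^2)$. In particular $l=0$ if $h_\perp=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim is immediate from the density. Relative to $\Bet(\frac12,\frac{m-1}2)$, the variable $B=a^2/\rho^2$ has density
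\[
\frac{\Omega_1(\rho^2h_\parallel^2B)\,\Omega_{m-1}(\rho^2\|h_\perp\|^2(1-B))}{\Omega_m(\rho^2\|h\|^2)}.
\]
Expand the two series in the numerator, and take the $(k,l)$ term as the joint density of $(B,k,l)$. Items 2 and 3 follow at once. Under $\Bet(\frac12,\frac{m-1}2)$, the mean of $B^k(1-B)^l$ is $(\frac12)_k(\frac{m-1}2)_l/(\frac m2)_{k+l}$. So $(k,l)$ has weight proportional to
\[
\frac{(\rho^2h_\parallel^2/4)^k(\rho^2\|h_\perp\|^2/4)^l}{k!\,l!\,(m/2)_{k+l}},
\]
and the binomial theorem gives item 1.
\end{proof}

\begin{lemma}\label{lem:observe}
Let $x\sim\vMF(E,\rho,h)$ and $\alpha\ge0$. Put $h'=h+\alpha x+\sqrt\alpha\,G$, where $G$ is an independent standard Gaussian vector in $E$. Given $h'$, the law of $x$ is $\vMF(E,\rho,h')$. If $N'\sim\pi_m(\rho^2\|h'\|^2)$ given $h'$, then $N'$ has the law of $N+\Poi(\alpha\rho^2/2)$, where $N\sim\pi_m(\rho^2\|h\|^2)$.
\end{lemma}

\begin{proof}
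We may assume $\alpha>0$. Relative to the product of the uniform law and $\cN(h,\alpha I)$, the pair $(x,h')$ has density $e^{\ip{h'}x-\alpha\rho^2/2}/\Omega_m(\rho^2\|h\|^2)$. This proves the first claim. It also shows that, for $y\in[0,1]$,
\[
\E y^{N'}=\frac{e^{-\alpha\rho^2/2}}{\Omega_m(\rho^2\|h\|^2)}\,\E_{h'\sim\cN(h,\alpha I)}\,\Omega_m(y\rho^2\|h'\|^2)
=e^{(y-1)\alpha\rho^2/2}\,\frac{\Omega_m(y\rho^2\|h\|^2)}{\Omega_m(\rho^2\|h\|^2)}.
\]
For the last step, write $\Omega_m(y\rho^2\|h'\|^2)$ as the spherical average of $e^{\sqrt y\ip{h'}{x}}$ and integrate over $h'$ first.
\end{proof}

Let $\cG_t$ be generated by $\omega$ and $(Yu_i,a_i)_{i\le t}$, and define the $\cG_t$-measurable vector
\[
h_t=n\lambda\,P_t^\perp\sum_{i\le t}a_iYu_i.
\]

\begin{lemma}\label{lem:post}
For $t<n$, the law of $P_t^\perp v$ given $\cG_t$ is $\vMF(V_t^\perp,\sqrt{1-s_t},h_t)$. Moreover,
\begin{equation}\label{eq:hstep}
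h_{t+1}=P_{t+1}^\perp h_t+\alpha P_{t+1}^\perp v+\sqrt\alpha\,G,\qquad \alpha=2\sfc\,(s_{t+1}-s_t),
\end{equation}
where $G$ is standard Gaussian in $V_{t+1}^\perp$ given $\cG_t$ and $v$. For the Lanczos method, $h_t$ is a multiple of $u_{t+1}$.
\end{lemma}

\begin{proof}
The first claim holds for $t=0$. The answer $Yu_{t+1}$ has three parts. The part $P_tYu_{t+1}$ is already known, because $Y$ is symmetric. The part $\ip{u_{t+1}}{Yu_{t+1}}=\lambda a_{t+1}^2+\zeta_{t+1}$ carries no information on $v$ once $a_{t+1}$ is known. The last part is
\[
P_{t+1}^\perp Yu_{t+1}=\lambda a_{t+1}P_{t+1}^\perp v+\gamma_{t+1}.
\]
Multiplying it by $n\lambda a_{t+1}$ gives \eqref{eq:hstep}. The induction step now follows from the first claims of Lemmas~\ref{lem:reveal} and~\ref{lem:observe}. For the Lanczos method $Yu_i\in V_t$ when $i<t$, so $h_t=n\lambda a_tP_t^\perp Yu_t$.
\end{proof}

We now fix $T$ and $f$ as in Theorem~\ref{thm:exact} and define a value function. For $t\le T$, an \emph{environment of type} $(t,s,\phi)$ consists of the atoms of $\phi\nu$, where $\nu$ is a Dirichlet process on $(t,n]$ with parameter $\frac12\mathrm{Leb}$. An atom of mass $x$ has a clock that rings at time $s$ plus an independent exponential variable of rate $\sfc x$. Equivalently, independent samples from $\nu$ arrive at rate $\sfc\phi$ after time $s$, and a clock rings when its atom is first sampled.

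For $j\ge t$ and $r\ge s$, let $F(j,r)$ be the total mass of the atoms in $(j,n]$ whose clocks have not rung by time $r$. For $s\le s'\le1-\phi$, define
\[
W_t(s,s',\phi)=\E f(\sigma_T),\qquad\text{where}\quad\sigma_t=s',\quad \sigma_{j+1}=1-F(j+1,\sigma_j).
\]
Since $F\le\phi$, every $\sigma_j$ is at least $s'$. Note that $W_0(0,0,1)$ is the right side in Theorem~\ref{thm:exact}, and that $W_T(s,s',\phi)=f(s')$. Finally, put
\[
U_t(s,N)=\E\,W_t\bigl(s,s,(1-s)\Bet(\tfrac{n-t}2,N)\bigr).
\]

\begin{lemma}\label{lem:W}
Let $m=n-t$.
\begin{enumerate}
\item $W_t(s,s',\phi)$ is nondecreasing in $s'$.
\item If $t<T$, then $W_t(s,s,\phi)=\E\,W_{t+1}(s,1-\phi B,\phi B)$, where $B\sim\Bet(\frac{m-1}2,\frac12)$.
\item For $s\le s'$ and any integer $l\ge0$,
\[
\E\,W_t\bigl(s,s',(1-s')\Bet(\tfrac m2,l)\bigr)=\E\,U_t\bigl(s',\,l+\Poi(\sfc(s'-s)(1-s'))\bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
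Item 1 holds in each environment, because $F(j,r)$ is nonincreasing in $r$.

For item 2, note that $F(t+1,s)=\phi B$. By Proposition~\ref{prop:DP}(a), given $B$ the atoms in $(t+1,n]$ form an environment of type $(t+1,s,\phi B)$.

For item 3, start from an environment of type $(t,s,1-s')$ and delete the atoms hit by $l$ additional independent samples. By Proposition~\ref{prop:DP}(b), what remains is an environment of type $(t,s,\phi)$ with $\phi\sim(1-s')\Bet(\frac m2,l)$. So the left side is the mean of $f(\sigma_T)$ in this environment, started from $\sigma_t=s'$. The recursion evaluates $F$ only at times $r\ge s'$. We may therefore also delete the atoms sampled during $(s,s']$. The total number of samples used for deletion is then $N=l+\Poi(\sfc(s'-s)(1-s'))$, which is independent of $\nu$. Apply Proposition~\ref{prop:DP}(b) again. Given $N$, the remaining atoms form an environment of type $(t,s',(1-s')\Bet(\frac m2,N))$, because the later samples are independent of the earlier ones given $\nu$. This gives the right side.
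\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $M_t$ be the average of $U_t(s_t,N)$ over $N\sim\pi_{n-t}((1-s_t)\|h_t\|^2)$. Then $M_0=W_0(0,0,1)$ and $M_T=f(s_T)$. It suffices to show that $(M_t)_{t\le T}$ is a $(\cG_t)$-supermartingale, and that it is a martingale for the Lanczos method.

Fix $t<T$ and condition on $\cG_t$, which determines $u_{t+1}$. Write $m=n-t\ge2$, $s=s_t$ and $s'=s_{t+1}$. Apply Lemma~\ref{lem:reveal} to $P_t^\perp v$ and $u_{t+1}$, obtaining integers $k,l$. By \eqref{eq:hstep}, Lemma~\ref{lem:observe} and Lemma~\ref{lem:reveal}(3), followed by Lemma~\ref{lem:W}(3),
\begin{align*}
\E[M_{t+1}\mid\cG_t]&=\E\,U_{t+1}\bigl(s',\,l+\Poi(\sfc(s'-s)(1-s'))\bigr)\\
&=\E\,W_{t+1}\bigl(s,s',(1-s')\Bet(\tfrac{m-1}2,l)\bigr).
\end{align*}
Given $(k,l)$, let $(D_0,D_1,D_2,D_3)$ be $1-s$ times a Dirichlet vector with parameters $(\frac12,k,l,\frac{m-1}2)$. By Lemma~\ref{lem:reveal}(2), the pair $(s',(1-s')\Bet(\frac{m-1}2,l))$ has the law of $(1-D_2-D_3,D_3)$. Also, $D_3/(D_0+D_3)\sim\Bet(\frac{m-1}2,\frac12)$ is independent of $D_0+D_3\sim(1-s)\Bet(\frac m2,k+l)$. Items 1 and 2 of Lemma~\ref{lem:W} therefore give
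\begin{align*}
\E[M_{t+1}\mid\cG_t]&=\E\,W_{t+1}(s,1-D_2-D_3,D_3)\\
&\le\E\,W_{t+1}(s,1-D_3,D_3)=\E\,W_t(s,s,D_0+D_3)=\E\,U_t(s,k+l).
\end{align*}
The last expression equals $M_t$ by Lemma~\ref{lem:reveal}(1). For the Lanczos method $h_t$ is a multiple of $u_{t+1}$. Then $l=0$ and $D_2=0$, so the inequality is an equality.
\end{proof}

\section{Proofs for supercritical spikes}\label{sec:pf_super}

Throughout this section $T=d+1$, and $\theta,R,\kappa$ are as in \eqref{eq:param}.

\subsection{The mass captured by the Lanczos method}

\begin{lemma}\label{lem:profile}
Suppose that $R\to\infty$ and $\kappa$ is bounded. Then, for the Lanczos method, there is $Z\sim\chi_1^2$ such that
\[
\frac{s_T}{\theta}=\frac{\kappa Z}{1+\kappa Z}+\op(1).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:elem}, $d\theta\le\log(\kappa R)$. Hence $T\theta=O(\log R)$ and $T=o(n^{1/3})$.

\paragraph{An exact recursion.}
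Put $\rho_t=\sqrt{1-s_t}$, $a_0=0$ and $\gamma_0=b$. Then $u_{t+1}\propto\lambda a_tP_t^\perp v+\gamma_t$ for all $t\ge0$. Let $\xi_{t+1}$ be the component of $\sqrt n\gamma_t$ along $P_t^\perp v$, and let $\sqrt n/\beta_t$ be the norm of its remaining part. By Lemma~\ref{lem:fresh} all these variables are independent, with $\xi_{t+1}\sim\cN(0,1)$ and $n/\beta_t^2\sim\chi^2_{n-t-1}$. The cotangent of the angle between $u_{t+1}$ and $P_t^\perp v$ is $a_{t+1}/\rho_{t+1}$, so
\[
\sqrt n\,a_{t+1}=\beta_t\rho_{t+1}\bigl(\lambda\rho_t\sqrt n\,a_t+\xi_{t+1}\bigr).
\]
Define
\[
y_t=\frac{s_t}{1-s_t},\qquad \tau_t=\prod_{i=1}^t(1+y_i),\qquad \tau_0=\tau_{-1}=1,\qquad x_t=a_t\sqrt{n\tau_t\tau_{t-1}}.
\]
Using $\rho_t^2=\tau_{t-1}/\tau_t$ and $y_t-y_{t-1}=a_t^2/(\rho_t\rho_{t-1})^2$, we obtain
\begin{equation}\label{eq:rec}
x_{t+1}=\beta_t(\lambda x_t+\tau_t\xi_{t+1}),\qquad y_t-y_{t-1}=\frac{x_t^2}{n\tau_{t-1}\tau_{t-2}}.
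\end{equation}

\paragraph{First moments.}
We have $y_{t+1}-y_t=\beta_t^2(\lambda a_t+\xi_{t+1}/(\rho_t\sqrt n))^2$ and $\E\beta_t^2=n/(n-t-3)$. Hence
\[
(n-t-3)\E y_{t+1}=(n-t-2)\E y_t+n\lambda^2\E a_t^2+1.
\]
Summing gives $(n-t-2)\E y_t=n\lambda^2\E s_{t-1}+t$. Since $s_{t-1}\le y_{t-1}$ and $T^2/n\to0$, for large $n$ and $t\le T$ we get
\begin{equation}\label{eq:first}
\E y_t\le\frac2n\sum_{i\le t}i\lambda^{2(t-i)}\le\frac{2\lambda^{2t-2}}{n\theta^2},\qquad \E\log\tau_t\le\frac{2\lambda^{2t-2}}{R}.
\end{equation}
In particular $\tau_T=\Op(1)$.

\paragraph{Geometric growth of $x_t$.}
Let $\Pi_t=\prod_{i=0}^{t-1}\beta_i$. Since $\sum_{i<T}\E|\log\beta_i|=O(T/\sqrt n)$, we have $\max_{t\le T}|\Pi_t-1|=\op(1)$. By \eqref{eq:rec},
\[
\frac{x_t}{\lambda^{t-1}\Pi_t}=\sum_{i\le t}\lambda^{1-i}\frac{\tau_{i-1}}{\Pi_{i-1}}\,\xi_i.
\]
Consider the martingale $\sqrt\theta\sum_{i\le t}\lambda^{1-i}(\tau_{i-1}/\Pi_{i-1}-1)\xi_i$. We have $\theta\sum_{i\ge1}\lambda^{2-2i}=1$, and $(\tau-1)^2\le\tau^2\log\tau$ for $\tau\ge1$. So its predictable quadratic variation at time $T$ is at most
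\[
\op(1)+\Op(1)\cdot\theta\sum_{i\le T}\lambda^{2-2i}\log\tau_{i-1}=\op(1)+\Op(T\theta/R)=\op(1),
\]
by \eqref{eq:first}. Stopping and Doob's inequality show that the martingale is $\op(1)$, uniformly in $t\le T$. Let $\bar x_t=\sum_{i\le t}\lambda^{t-i}\xi_i$. Doob's inequality also gives $\max_t\sqrt\theta\,\lambda^{1-t}|\bar x_t|=\Op(1)$. Thus
\[
\max_{t\le T}\ \theta\lambda^{2-2t}\,|x_t^2-\bar x_t^2|=\op(1).
\]
Extend $(\xi_i)$ to an infinite i.i.d.\ sequence and put $x_t^*=\sum_{i\ge1}\lambda^{t-i}\xi_i$. Then $(x_t^*)^2=\lambda^{2t-2}Z/\theta$ for a single $Z\sim\chi_1^2$. Also $\E(\bar x_t-x_t^*)^2\le1/\theta$, so $\E|\bar x_t^2-(x_t^*)^2|\le2\lambda^{t-1}/\theta$. Set $\Delta_t=|x_t^2-(x_t^*)^2|/n$. Summing geometric series, and using \eqref{eq:elem} and $\lambda^d/R=\sqrt{\kappa/R}\to0$, we find
\begin{equation}\label{eq:Delta}
\sum_{t\le T}\Delta_t=\op(\theta),\qquad \sum_{t\le T}(T-t+1)\Delta_t=\op(1).
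\end{equation}
In the same way,
\begin{equation}\label{eq:xstar}
\sum_{t\le T}\frac{(x_t^*)^2}{n}\le\theta\kappa Z,\qquad \sum_{t\le T}(T-t+1)\frac{(x_t^*)^2}{n}\le\kappa Z.
\end{equation}

\paragraph{Comparison with an explicit solution.}
Let $w=Z/(\lambda^2R)$, $\tau_t^*=1+w\lambda^{2t}$ and $y_t^*=\tau_t^*/\tau_{t-1}^*-1$. Then
\[
\tau_t^*\tau_{t-2}^*-(\tau_{t-1}^*)^2=w\lambda^{2t}\theta^2=(x_t^*)^2/n.
\]
So the starred sequences satisfy the second equation in \eqref{eq:rec}, with $0\le y_0^*\le\theta w$. Let $\delta_t=\max_{-1\le i\le t}|\log\tau_i-\log\tau_i^*|$, and note that $\delta_0\le w$. Since all $\tau_i$ and $\tau_i^*$ are at least $1$,
\begin{equation}\label{eq:ydiff}
|y_t-y_t^*|\le\theta w+\sum_{j\le t}\bigl(\Delta_j+2\delta_{j-1}(x_j^*)^2/n\bigr).
\end{equation}
The function $\log(1+y)$ is $1$-Lipschitz on $[0,\infty)$. Summing \eqref{eq:ydiff} therefore gives
\[
\delta_t\le(1+T\theta)w+\sum_{j\le t}(T-j+1)\bigl(\Delta_j+2\delta_{j-1}(x_j^*)^2/n\bigr).
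\]
By \eqref{eq:Delta}, \eqref{eq:xstar} and the discrete Gronwall inequality, $\delta_T\le\op(1)\,e^{2\kappa Z}=\op(1)$. Now \eqref{eq:ydiff} gives $y_T-y_T^*=\op(\theta)$. Finally, $s_T=y_T/(1+y_T)$ and $y_T^*/(1+y_T^*)=\theta\kappa Z/(1+\kappa Z)$.
\end{proof}

\subsection{Eigenvector approximation}

Estimates of the following kind are well known for constant $\lambda$, and near $\lambda=1$ with logarithmic losses \cite{KY}. We need them whenever $R\to\infty$, so we include a proof.

\begin{lemma}\label{lem:outlier}
If $R\ge1$, then $\E|\lambda_1-\lambda_\star|\le C\sqrt{\theta/n}=C\theta^2R^{-1/2}$. If $R\to\infty$, then $\ip v{v_1}^2=\theta(1+\op(1))$ and $\PP(\lambda_1-\lambda_2\ge\theta^2/8)\to1$.
\end{lemma}

\begin{proof}
Condition on $v$, and let $g\sim\cN(0,I_n/n)$. For unit vectors $u,u'$,
\[
\E(\ip u{Xu}-\ip{u'}{Xu'})^2=\tfrac4n(1-\ip u{u'}^2)\le\tfrac4n\|u-u'\|^2.
\]
The Sudakov--Fernique inequality for processes with equal means gives
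\[
\E\lambda_1\le\E\max_{\|u\|=1}\bigl[\lambda\ip uv^2+2\ip gu\bigr].
\]
For $\eta>0$ and $\alpha=\ip uv$, we have
\[
2\ip gu\le\eta\alpha^2+\frac{\ip gv^2}{\eta}+(\lambda+\eta)(1-\alpha^2)+\frac{\|g\|^2}{\lambda+\eta}.
\]
Since $J''\le2$ on $[1,\infty)$, it follows that
\[
\E\lambda_1\le J(\lambda+\eta)+\frac1{n\eta}\le\lambda_\star+\theta\eta+\eta^2+\frac1{n\eta}.
\]
The choice $\eta=(n\theta)^{-1/2}$ gives $\E\lambda_1\le\lambda_\star+3\sqrt{\theta/n}$.

For the lower bound, tridiagonalize $Y$ starting from $v$ \cite{Trotter,BV}. The resulting matrix has independent entries: $\lambda\mathbf 1_{k=1}+\cN(0,2/n)$ on the diagonal, and $\chi_{n-k}/\sqrt n$ in position $(k,k+1)$. Let $Q$ be its quadratic form at $(\sqrt\theta\lambda^{1-k})_{k\le n}$, a vector of norm at most $1$. We have $\Var\chi_m\le1$, and hence $\E\chi_{n-k}/\sqrt n\ge1-(k+1)/n$. Therefore
\[
\E Q\ge\lambda\theta+2\theta\sum_{k\ge1}\lambda^{1-2k}\Bigl(1-\frac{k+1}n\Bigr)\ge\lambda_\star-\frac C{n\theta},\qquad \Var Q\le\frac{C\theta}n.
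\]
Also $Q\le\max\{\lambda_1,0\}\le\lambda_1+|\tr X|/n$, because $\lambda_1\ge\tr X/n$. Hence $\E(\lambda_\star-\lambda_1)_+\le C\sqrt{\theta/n}$. Together with the upper bound on $\E\lambda_1$, this proves the first claim.

The function $\mu\mapsto\lambda_1(X+\mu vv^\top)$ is convex, and $\ip v{v_1}^2$ is a subgradient at $\mu=\lambda$. Apply the first claim at $\lambda$ and at $\lambda\pm\theta R^{-1/4}$. Both difference quotients equal $\theta(1+\Op(R^{-1/4}))$, which proves the second claim. Finally, $\lambda_2\le\lambda_1(X)=2+\Op(\theta^2R^{-2/3})$ by interlacing and Proposition~\ref{prop:edge}. The gap estimate follows from \eqref{eq:elem}.
\end{proof}

\begin{lemma}\label{lem:transfer}
Let $\lambda>0$ and $v^\perp=v-\ip v{v_1}v_1$. Then
\begin{equation}\label{eq:cov}
\E\bigl[v^\perp(v^\perp)^\top\mid Y,\omega\bigr]\preceq\frac C{n\lambda}\sum_{i\ge2}\frac{v_iv_i^\top}{\lambda_1-\lambda_i}.
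\end{equation}
If $R\to\infty$, then any unit vector $\vh$ that is a function of $(Y,\omega)$ satisfies
\[
\ip{\vh}{v}^2/\theta=\ip{\vh}{v_1}^2+\op(1).
\]
\end{lemma}

\begin{proof}
Given $(Y,\omega)$, the density of $v$ on the sphere is proportional to $\exp(\frac{n\lambda}2\sum_i\lambda_i\ip v{v_i}^2)$. By sign symmetry, the coordinates $\ip v{v_i}$ are uncorrelated. Fix $i\ge2$ and condition on all coordinates except the first and the $i$th. Write these two as $r(\cos\varphi,\sin\varphi)$. The density of $\varphi$ is proportional to $e^{-k\sin^2\varphi}$, where $k=\frac{n\lambda}2(\lambda_1-\lambda_i)r^2$. Under this density $\E[k\sin^2\varphi]\le C$. This is trivial for $k\le1$, and for $k\ge1$ it follows from $2\varphi/\pi\le\sin\varphi\le\varphi$ on $[0,\pi/2]$. This proves \eqref{eq:cov}.

By \eqref{eq:cov} and the gap estimate, $\ip{\vh}{v^\perp}^2=\Op(1/(n\theta^2))=\op(\theta)$. Now use $\ip{\vh}v=\ip{\vh}{v_1}\ip{v_1}v+\ip{\vh}{v^\perp}$ and Lemma~\ref{lem:outlier}.
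\end{proof}

\begin{lemma}\label{lem:poly}
Suppose that $R\to\infty$ and $d\le\lceil2\theta^{-1}\log R\rceil$. Then $\vh\propto K_d(\lambda_\star,Y)b$ satisfies $\E\ip{\vh}{v_1}^2\ge\Phi(\kappa)-o(1)$.
\end{lemma}

\begin{proof}
We have $T\theta=O(\log R)$ and $T^3/n\to0$. Let $K=K_d(\lambda_\star,\lambda_\star)$ and $q=K_d(\lambda_\star,\cdot)/\sqrt K=\sum_kc_kp_k$. Then $c_k>0$, $\sum_kc_k^2=1$ and $q(\lambda_\star)^2=K$. Since $p_k(\lambda_\star)=\lambda^k(1-\lambda^{-2k-2})/\theta$,
\begin{equation}\label{eq:Kkappa}
0\le\kappa-K/n\le(1+2T\theta)/R\to0.
\end{equation}

\paragraph{The top eigenvalue.}
Let $z=\lambda-\theta R^{-1/4}$, which exceeds $1$ for large $n$. By Lemma~\ref{lem:outlier}, $\lambda_1\ge J(z)$ with probability $1-o(1)$. By \eqref{eq:cheb}, each $p_k$ is nondecreasing on $[2,\infty)$ and $p_k(J(z))\ge(z/\lambda)^kp_k(\lambda_\star)$. On this event, therefore,
\[
q(\lambda_1)^2\ge(z/\lambda)^{2d}K=(1-o(1))K.
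\]

\paragraph{The other eigenvalues.}
Let $I=[-2\cosh(1/T),2\cosh(1/T)]$. Since $T^{-2}\gg n^{-2/3}$, interlacing and Proposition~\ref{prop:edge} show that $\lambda_2,\dots,\lambda_n\in I$ with probability $1-o(1)$. Let $\psi$ equal $q^2$ on $I$, extended continuously by constants outside $I$. We claim that $\psi$ has total variation at most $CT^3$.

On $[-2,2]$, substitute $x=2\cos\varphi$. By \eqref{eq:cheb}, $\int_0^\pi p_k^2\,d\varphi\le\pi T$ and $\int_0^\pi(\partial_\varphi p_k)^2\,d\varphi\le\pi T^3$ for $k<T$. Cauchy--Schwarz gives $\int q^2\,d\varphi\le\pi T^2$ and $\int(\partial_\varphi q)^2\,d\varphi\le\pi T^4$. So the variation on $[-2,2]$ is at most $2\pi T^3$. On the rest of $I$, substitute $x=\pm2\cosh\varphi$ with $0\le\varphi\le1/T$. There $|q|\le eT^{3/2}$ and $|\partial_\varphi q|\le eT^{5/2}$, which proves the claim.

The variables $g_i=\sqrt n\ip b{v_i}$ are i.i.d.\ standard Gaussian and independent of $Y$. Put $B=\frac1n\sum_{i\ge2}g_i^2\psi(\lambda_i)$. Proposition~\ref{prop:count} and integration by parts give
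\[
\E B\le\int\psi\,d\musc+CT^3/n=1+o(1).
\]
With probability $1-o(1)$,
\[
\ip{\vh}{v_1}^2\ge\frac{K'g_1^2}{K'g_1^2+B},\qquad K'=(z/\lambda)^{2d}K/n.
\]
The right side is convex in $B$, and $B$ is independent of $g_1$. Jensen's inequality and \eqref{eq:Kkappa} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vec}]
For the lower bound, apply Lemma~\ref{lem:poly} with $d'$ in place of $d$. If $d'<d$, then $\lambda^{2d'}\ge e^{\theta d'}\ge R^2$, so the resulting bound is $1-o(1)$.

For the upper bound we may pass to a subsequence. There is nothing to prove if $\kappa\to\infty$, so assume that $\kappa$ is bounded. Take any sequence of algorithms. Since $\vh\in V_T$, we have $\ip{\vh}v^2\le s_T$. Lemma~\ref{lem:transfer}, Theorem~\ref{thm:exact} and Lemma~\ref{lem:profile} give, in turn,
\[
\E\ip{\vh}{v_1}^2\le\E\min\{1,s_T/\theta\}+o(1)\le\E\min\{1,\sigma_T/\theta\}+o(1)=\Phi(\kappa)+o(1).\qedhere
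\]
\end{proof}

\subsection{Eigenvalue approximation}

In this subsection $\lambda>1$ is constant. Rayleigh quotients are bounded by $\|Y\|$, which is bounded in $L^2$. Bounds on them in probability therefore pass to expectations.

\begin{lemma}\label{lem:ritz}
Let $T=O(\log n)$. For any sequence of algorithms, let $V=[u_1\ \cdots\ u_T]$ and $A=V^\top YV$. Then
\[
\lambda_1(A)\le\Theta(s_T)+\op(1)\qquad\text{and}\qquad\lambda_1(A)\le r_d+\lambda s_T+\op(1).
\]
\end{lemma}

\begin{proof}
Let $a=V^\top v$, $\Gamma=[\gamma_1\ \cdots\ \gamma_T]$ and $L=V^\top\Gamma$. The matrix $L$ is strictly lower triangular, and
\[
A=\lambda aa^\top+L+L^\top+\diag(\zeta_t),\qquad \diag(\zeta_t)=\op(1).
\]
By Lemma~\ref{lem:fresh}, each entry of $\Gamma^\top\Gamma-I$ and of $\Gamma^\top v$ has second moment $O(1/n)$. Hence $\Gamma^\top v=\op(1)$ and $\|[\Gamma\ v]\|\le1+\op(1)$. It follows that
\begin{equation}\label{eq:contr}
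LL^\top+aa^\top\preceq(1+\op(1))I.
\end{equation}
Proposition~\ref{prop:HH} now gives the second inequality of the lemma.

Next, $V^\top(\lambda_1I-Y)v=V^\top(\lambda_1I-Y)v^\perp$. By \eqref{eq:cov}, the conditional mean of its squared norm given $(Y,\omega)$ is at most $CT\|Y\|/n$. So $V^\top Yv=\lambda_\star a+\op(1)$, that is, $V^\top Xv=a/\lambda+\op(1)$. On the other hand, $Xu_t=\sum_{i<t}L_{ti}u_i+\zeta_tu_t+\gamma_t$, so $V^\top Xv=La+\op(1)$. Thus
\begin{equation}\label{eq:La}
La=a/\lambda+\op(1).
\end{equation}

Set $z=\max\{1,\lambda s_T+1/\lambda\}$, $H=I-L/z$ and $\mu=1-1/(\lambda z)\ge1-1/\lambda$. By \eqref{eq:contr},
\[
J(z)I-A\succeq zHH^\top-\lambda\mu\,aa^\top-\op(1)I.
\]
By \eqref{eq:La}, $a=Ha/\mu+\op(1)$, so $aa^\top\preceq s_T\mu^{-2}HH^\top+\op(1)I$. Since $z\mu=z-1/\lambda\ge\lambda s_T$, we conclude that $J(z)I-A\succeq-\op(1)I$. This is the first inequality.
\end{proof}

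\begin{proof}[Proof of Theorem~\ref{thm:val}]
By passing to a subsequence, we may assume that $\kappa$ has a limit in $[0,\infty]$ and that $d$ is constant or tends to infinity. If $\kappa\to\infty$, the claim is that $\VAL^{\ad}_{n,d}\to\lambda_\star$. This follows from Theorem~\ref{thm:vec}, Lemma~\ref{lem:outlier} and
\[
\lambda_1-2\|Y\|\bigl(1-\ip{\vh}{v_1}^2\bigr)\le\ip{\vh}{Y\vh}\le\lambda_1.
\]
Assume from now on that $\kappa$ is bounded, so that $d=O(\log n)$.

\paragraph{Upper bound.}
We have $\ip{\vh}{Y\vh}\le\lambda_1(A)$. If $d\to\infty$, then $r_d\to2$. In this case combine the first inequality of Lemma~\ref{lem:ritz} with Theorem~\ref{thm:exact} for $f=\Theta$ and with Lemma~\ref{lem:profile}. If $d$ is constant, then $\kappa\to0$, and the same two results give $s_T=\op(1)$. The second inequality of Lemma~\ref{lem:ritz} then applies.

\paragraph{Lower bound.}
If $\kappa\to0$, use Proposition~\ref{prop:Zhang}(a) and $K_d(\lambda_\star,\lambda_\star)/n\le\kappa$. Otherwise $\kappa$ has a positive limit and $d\to\infty$. Put
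\[
Z=n\ip b{v_1}^2\sim\chi_1^2,\qquad\varrho=(\lambda^2-1)\kappa Z,\qquad\ell=(\lambda^{-j})_{j\ge1},
\]
and let $\mathsf J$ be the adjacency matrix of the path on the positive integers. For $c\in\R^T$, let $q_c=\sum_{j=1}^Tc_jp_{T-j}$. Since $\lambda_1-\lambda_\star=\Op(n^{-1/2})$, formula \eqref{eq:cheb} shows that the vector $(|\ip b{v_1}|\,p_{T-j}(\lambda_1))_{j\le T}$ equals $\sqrt\varrho\,\ell+\op(1)$. By Proposition~\ref{prop:Zhang}(b), uniformly over unit vectors $c$,
\begin{align*}
\|q_c(Y)b\|^2&=\|c\|^2+\varrho\ip c\ell^2+\op(1),\\
\ip{q_c(Y)b}{Yq_c(Y)b}&=\ip c{\mathsf Jc}+\lambda_\star\varrho\ip c\ell^2+\op(1).
\end{align*}
Let $\mathcal R_\varrho(c)$ be the ratio of the main term in the second line to the main term in the first. It is Lipschitz in $\varrho\ge0$, uniformly in $c$.

With $d$ queries the algorithm computes $p_k(Y)b$ for all $k\le d$. It estimates $\varrho$ from $\|p_d(Y)b\|^2=1+\varrho/\lambda^2+\op(1)$, maximizes $\mathcal R$ at the nonnegative part of this estimate, and outputs the normalization of the resulting $q_c(Y)b$. Its Rayleigh quotient is at least $\max_{c\in\R^T}\mathcal R_\varrho(c)-\op(1)$.

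As $T\to\infty$, for each fixed $\varrho$, this maximum increases to the supremum over square-summable sequences. Slowly varying sequences supported far from the origin show that the supremum is at least $2$. Suppose next that
\[
z=\frac1\lambda+\frac{\lambda\theta\kappa Z}{1+\kappa Z}>1,
\]
and take $c_j=z^{-j}-\lambda^{-j}$. Then
\[
(J(z)I-\mathsf J)c=(\lambda_\star-J(z))\ell,\qquad\ip c\ell=\frac1{\lambda z-1}-\frac1{\lambda^2-1}=\frac1\varrho,
\]
so $\mathcal R_\varrho(c)=J(z)$. In both cases the supremum is at least $\Theta(\theta\kappa Z/(1+\kappa Z))$. Fatou's lemma completes the proof.
\end{proof}

\section{Proofs for GOE and weak spikes}\label{sec:pf_weak}

\begin{lemma}\label{lem:shift}
Let $\lambda\ge0$ and $T\le n$. Let $g$ be nondecreasing and piecewise linear with finitely many pieces, and let $g'$ be its right derivative. For every algorithm,
\[
\E\bigl[g'(\lambda_1)\|P_Tv_1\|^2\bigr]\le\sqrt{\tfrac12\,nT\Var g(\lambda_1)}.
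\]
\end{lemma}

\begin{proof}
Call the algorithm $\cA$. For $\varepsilon>0$, let $Y^\varepsilon=Y+\varepsilon P_T$. Let $\cA^\varepsilon$ be the algorithm that subtracts $\varepsilon u_t$ from its $t$th answer and otherwise follows $\cA$. Since $Y^\varepsilon u_t=Yu_t+\varepsilon u_t$, the queries of $\cA^\varepsilon$ on $Y^\varepsilon$ are those of $\cA$ on $Y$.

For a run of $\cA^\varepsilon$ on an input $\lambda vv^\top+\widetilde X$, consider the record consisting of $\omega$, $v$, the pairs $(\ip{u_t}{\widetilde Xu_t},P_t^\perp\widetilde Xu_t)$ for $t\le T$, and $P_T^\perp\widetilde XP_T^\perp$. The input is a fixed function of this record. For the input $Y$, Lemma~\ref{lem:fresh} applied to $\cA^\varepsilon$ gives the successive conditional laws of the record. For the input $Y^\varepsilon$, apply the same lemma to $\cA$. The conditional laws are the same, except that each $\ip{u_t}{\widetilde Xu_t}$ is now $\cN(\varepsilon,2/n)$ rather than $\cN(0,2/n)$. By data processing, the $\chi^2$-divergence of the law of $Y^\varepsilon$ from that of $Y$ is at most $e^{nT\varepsilon^2/2}-1$.

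Testing with $v_1$ gives $\lambda_1(Y^\varepsilon)\ge\lambda_1+\varepsilon\|P_Tv_1\|^2$. By Cauchy--Schwarz,
\[
\E\bigl[g(\lambda_1+\varepsilon\|P_Tv_1\|^2)-g(\lambda_1)\bigr]\le\sqrt{(e^{nT\varepsilon^2/2}-1)\Var g(\lambda_1)}.
\]
Divide by $\varepsilon$ and let $\varepsilon\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
By passing to a subsequence, we may assume that $n^{1/3}(1-\lambda)$ converges in $(-\infty,\infty]$. Then Proposition~\ref{prop:edge} applies.

\paragraph{Proof of item 1.}
We may assume $T=d+1\le n$. Recall that $\ip{\vh}{v_1}^2\le\|P_Tv_1\|^2$. Apply Lemma~\ref{lem:shift} with $g(x)$ equal to $n^{2/3}(x-2)$ truncated to $[-M,M]$. This gives
\[
\OPT^{\ad}_{n,d}\le M\sqrt{T/n^{1/3}}+\PP\bigl(n^{2/3}|\lambda_1-2|\ge M\bigr).
\]
Let $n\to\infty$ and then $M\to\infty$. For $\lambda=0$, take $g(x)=x$ instead and use the variance bound in Proposition~\ref{prop:edge}.

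\paragraph{Proof of item 2.}
We use a variant of the shifted Chebyshev filter of \cite{Zhang}. The variant decays in the bulk, which avoids logarithmic losses. Fix $\eta>0$. Choose $M\ge1$ so that, for large $n$, with probability at least $1-\eta$,
\begin{equation}\label{eq:good}
\max_{j=1,2}n^{2/3}|\lambda_j-2|\le M,\qquad n^{2/3}(\lambda_1-\lambda_2)\ge1/M,\qquad \lambda_n(Y)\ge-3.
\end{equation}
Fix $\delta\ge1$ and put $m=\lfloor\delta n^{1/3}\rfloor$, which is at most $d$ for large $n$. Let $x_0=2-2Mn^{-2/3}$, and let $\ell$ be the increasing affine map from $[-3,x_0]$ onto $[-1,1]$. With $\mathsf T_m$ the Chebyshev polynomial of the first kind, define the polynomial
\[
q(x)=n^{-2/3}\,\frac{\mathsf T_m(\ell(x))-1}{\ell(x)-1}.
\]
For $x\in[-3,x_0]$ we have $0\le q(x)\le\min\{\delta^2,\ 5/(n^{2/3}(x_0-x))\}$. For $x>x_0$, write $\ell(x)=\cosh\varphi$. Then $q(x)=n^{-2/3}\sinh^2(m\varphi/2)/\sinh^2(\varphi/2)$, which is increasing in $x$. Uniformly for $y\in[M,3M]$,
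\[
q(x_0+yn^{-2/3})\to\frac5y\sinh^2\bigl(\delta\sqrt{y/5}\bigr).
\]
On the event \eqref{eq:good}, for large $n$, it follows that $q(\lambda_1)\ge c_Me^{c_M\delta}$ and $q(\lambda_2)\le4e^{-c_M\delta}q(\lambda_1)$. Hence, for all $i\ge2$,
\[
\frac{q(\lambda_i)^2}{q(\lambda_1)^2}\le C_M\delta^4e^{-c_M\delta}\,w_i,\qquad w_i=\bigl(1+n^{2/3}(x_0-\lambda_i)_+\bigr)^{-2}.
\]
By Proposition~\ref{prop:count}, $\E\#\{i:\lambda_i\ge2-yn^{-2/3}\}\le C(1+y^{3/2})$ for all $y\ge0$. Integrating by parts gives $\E\sum_iw_i\le C_M$. Let $\vh\propto q(Y)b$ and $g_i=\sqrt n\ip b{v_i}$. On \eqref{eq:good},
\[
1-\ip{\vh}{v_1}^2\le C_M\delta^4e^{-c_M\delta}\;g_1^{-2}\sum_{i\ge2}g_i^2w_i.
\]
The factor $g_1^{-2}\sum_{i\ge2}g_i^2w_i$ is tight and does not depend on $\delta$. Letting $n\to\infty$ and then $\delta\to\infty$ gives $\liminf\OPT_{n,d}\ge1-\eta$. Since $\eta$ was arbitrary, the proof is complete.
\end{proof}

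\appendix
\section{Auxiliary results}

\begin{proposition}[Dirichlet process \cite{Ferguson}]\label{prop:DP}
Let $\nu$ be a Dirichlet process on $(t,n]$ with parameter $\frac12\mathrm{Leb}$, and let $m=n-t$.
\begin{enumerate}
\item[(a)] If $m\ge2$, then $\nu((t+1,n])\sim\Bet(\frac{m-1}2,\frac12)$. The normalized restriction of $\nu$ to $(t+1,n]$ is a Dirichlet process with parameter $\frac12\mathrm{Leb}$, independent of this mass.
\item[(b)] Draw $N$ independent samples from $\nu$ and delete the atoms that are hit. The remaining mass has law $\Bet(\frac m2,N)$. The normalized remaining measure is independent of this mass and has the law of $\nu$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) is the usual independence property of Dirichlet vectors. Given the samples $y_1,\dots,y_N$, the measure $\nu$ is a Dirichlet process with parameter $\frac12\mathrm{Leb}+\sum_i\delta_{y_i}$, by \cite[Theorem 1]{Ferguson}. The same independence property, applied to the complement of $\{y_1,\dots,y_N\}$, gives (b).
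\end{proof}

\begin{proposition}[Edge fluctuations]\label{prop:edge}
If $n^{1/3}(1-\lambda)$ converges in $(-\infty,\infty]$, then $n^{2/3}(2-\lambda_1,2-\lambda_2)$ converges in law to a pair $(\Lambda_0,\Lambda_1)$ with $\Lambda_0<\Lambda_1$ almost surely \cite[Theorem 1.5]{BV}. In particular $\|X\|=2+\Op(n^{-2/3})$. Moreover, $\Var\lambda_1(X)\le Cn^{-4/3}$ \cite{LR}.
\end{proposition}

\begin{proposition}[Expected eigenvalue counts]\label{prop:count}
For all $n$, $\lambda\ge0$ and $x\in\R$,
\[
\bigl|\E\#\{i:\lambda_i\ge x\}-n\musc([x,\infty))\bigr|\le C.
\]
\end{proposition}

\begin{proof}
The case $\lambda=0$ is the main theorem of \cite{TTK}. By interlacing, a rank-one perturbation changes the count by at most one.
\end{proof}

\begin{proposition}[Nilpotent matrices \cite{HH}]\label{prop:HH}
If $L$ is a real square matrix with $L^{d+1}=0$, then $\lambda_1(L+L^\top)\le r_d\|L\|$.
\end{proposition}

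\begin{proposition}[{\cite[Sections 3.1 and 6]{Zhang}}]\label{prop:Zhang}
Fix $\lambda>1$ and let $d=O(\log n)$.
\begin{enumerate}
\item[(a)] If $K_d(\lambda_\star,\lambda_\star)/n\to0$, then $\VAL_{n,d}=r_d+o(1)$.
\item[(b)] There is a sequence $\eta_n\to0$ such that, with probability $1-o(1)$, all polynomials $f,g$ of degree at most $d+1$ satisfy
\[
\Bigl|\sum_{i\ge2}\ip b{v_i}^2f(\lambda_i)g(\lambda_i)-\int fg\,d\musc\Bigr|\le\eta_n\|f\|_{L^2(\musc)}\|g\|_{L^2(\musc)}.
\]
\end{enumerate}
\end{proposition}

\end{document}
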